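\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\tz}{\mathbb{T}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Bound states near conical surfaces]{A short proof of the eigenvalue
asymptotics for attractive conical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Schr\"odinger operator in $\rz^3$ whose potential is, up to a
decaying term, a function of the distance to a conical surface. Egger, Kerner and
Pankrashkin identified its essential spectrum and showed that the number of
eigenvalues below it obeys a logarithmic law. We give a short and elementary proof
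of their theorem. One partition of unity, independent of the energy, compares the
operator from both sides with a model in which the variables separate. Neither
truncated transverse operators nor decay estimates for eigenfunctions are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and previous works}
A quantum particle bound to a non-planar cone with a smooth cross-section has
infinitely many bound states. For circular cones this was found by Exner and Tater
\cite{ET} in the case of Dirichlet layers, and by Behrndt, Exner and Lotoreichik
\cite{BEL} in the case of $\delta$-interactions. The accumulation rates were
computed in \cite{DOBR} and \cite{LOB}, respectively. Ourmi\`eres-Bonafos and
Pankrashkin \cite{OBP} treated both models for general cross-sections and expressed
the rate through a Schr\"odinger operator on the cross-section. Egger, Kerner and
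Pankrashkin \cite{EKP} then obtained the same rate for a large class of potentials
depending on the distance to the cone. Their result is Theorem~\ref{main} below,
and the purpose of this paper is to simplify its proof.

The only earlier proof known to us is that of \cite{EKP}, which adapts the
treatment of $\delta$-interactions in \cite{OBP}. It cuts space by Dirichlet and
Neumann conditions, so the transverse operator has to be truncated to long
intervals. The lowest eigenvalues of the truncations are controlled with
exponential accuracy through a uniform Agmon estimate. The lower and upper bounds
for the counting function then require two different constructions. Both depend on
the distance $E$ to the threshold, and the second one involves about
$|\ln E|^{1/2}$ subdomains.

These steps can all be omitted. We compare the operator with a model whose
transverse variable runs over the whole line, and we pass between the two by an
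IMS partition of unity, see e.g.\ \cite[Sec.~3.1]{CFKS}. At distance $r$ from the
vertex the localization error is of order $r^{-2}$, exactly like the curvature term
which creates the bound states, so it cannot simply be neglected. It can, however,
be shared unevenly: an arbitrarily small part is assigned to the piece near the
cone, and the rest to the piece away from the cone, where the potential absorbs it.
Applied to the operator, this gives the upper bound. Applied to the model, it gives
the lower bound.

Several ingredients are borrowed. The tubular coordinates, the separation of
variables and the type of Weyl sequence come from \cite{OBP,EKP}.
Proposition~\ref{prop-1d} is a special case of a theorem of Kirsch and Simon
\cite{KS}; we include a proof. The idea of designing cut-offs whose localization
error is a small multiple of an inverse square goes back to the work of Vugalter
and Zhislin on few-body operators \cite{VZ}, see also \cite[Sec.~2]{BBV}. Our
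contribution is its use in the two-sided comparison just described.

\subsection{Main result}
Let $\Sigma$ be a simple closed $C^3$ curve of length $\ell$ on the unit sphere of
$\rz^3$, and suppose that it is not a great circle. We write $S:=\rz_+\Sigma$ for
the cone over $\Sigma$ and $d_S$ for the distance to $S$. Put
$\tz:=\rz/\ell\mathbb{Z}$, let $\Gamma:\tz\to\Sigma$ be an arc-length
parametrization, and set $n:=\Gamma\times\Gamma'$. The geodesic curvature $\kappa$
is defined by $n'=\kappa\Gamma'$. With $\lambda_j(\cdot)$ denoting eigenvalues in
non-decreasing order, repeated according to multiplicity, let
\[
\cK_S:=-\frac{\ud^2}{\ud s^2}-\frac{\kappa^2}{4}\ \text{ in } L^2(\tz),
\qquad
k_S:=\frac{1}{2\pi}\sum_{j:\,\lambda_j(\cK_S)<0}\sqrt{-\lambda_j(\cK_S)}\,.
\]
Since $\kappa\not\equiv0$, a constant test function gives $\lambda_1(\cK_S)<0$.
Hence $k_S>0$, as noted in \cite{OBP}.

The transverse profile $v:\rz\to\rz$ is subject to three conditions:
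\begin{enumerate}
\item[(i)] $v$ is even, locally integrable and bounded from below;
\item[(ii)] the bottom $\varepsilon_0$ of the spectrum of
$Q:=-\frac{\ud^2}{\ud t^2}+v$ in $L^2(\rz)$ is an isolated eigenvalue;
\item[(iii)] $v_\infty:=\liminf_{t\to\infty}v(t)>\varepsilon_0$.
\end{enumerate}
Let $V\in L^1_{\mathrm{loc}}(\rz^3)$ be bounded from below and satisfy
\begin{equation}\label{decay}
w(x):=V(x)-v\big(d_S(x)\big)=o(|x|^{-2})\quad\text{as } |x|\to\infty .
\end{equation}
The operator $H:=-\Delta+V$ is defined by the form
\[
h[u]:=\int_{\rz^3}\big(|\nabla u|^2+V|u|^2\big)\,\ud x,\qquad
\cD(h):=\big\{u\in H^1(\rz^3):\ V|u|^2\in L^1(\rz^3)\big\},
\]
and $Q$ is defined by the analogous form $q$ on the line. We denote by
$\cN_\lambda(H)$ the number of eigenvalues of $H$ not exceeding $\lambda$, counted
with multiplicity.

\begin{theorem}[\cite{EKP}]\label{main}
One has $\sigma_{\mathrm{ess}}(H)=[\varepsilon_0,\infty)$ and
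\[
\cN_{\varepsilon_0-E}(H)=k_S|\ln E|+o(|\ln E|)\quad\text{as } E\to0^+ .
\]
In particular, the discrete spectrum of $H$ is infinite.
\end{theorem}

These are the hypotheses of \cite{EKP}, except that $\Sigma$ is assumed there to be
$C^4$. Apart from textbook tools (the min-max principle, Rellich's theorem and the
tubular neighborhood theorem), we use one result without proof \cite{Si}: for a
locally integrable potential on $\rz^d$ that is bounded from below,
$C_c^\infty(\rz^d)$ is a core for the Schr\"odinger form. This applies to both $h$
and $q$.

The model is studied in Section~\ref{sec-model}. Section~\ref{sec-cone} contains
the change of variables and the localization. The asymptotics is deduced in
Section~\ref{sec-bounds}, and the essential spectrum is found in
Section~\ref{sec-ess}.

\section{Preparations on a model operator}\label{sec-model}

Subtracting $\varepsilon_0$ from $v$ and $V$, we assume from now on that
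$\varepsilon_0=0$. Functions are real-valued except in Section~\ref{sec-ess}, and
the subscripts $r,s,t$ denote partial derivatives.

The index $\ind a$ of a quadratic form $a$ is the supremum of the dimensions of the
subspaces on which $a$ is negative definite. For linear maps $T_1,\dots,T_p$ one has
\begin{equation}\label{rule}
a[u]\ge\sum_{i=1}^p a_i[T_iu]\ \text{ for all } u
\quad\Longrightarrow\quad \ind a\le\sum_{i=1}^p\ind a_i .
\end{equation}
Indeed, in a finite-dimensional space on which $a$ is negative definite, each
$a_i[T_i\,\cdot\,]$ is non-negative on a subspace of codimension at most
$\ind a_i$, and these subspaces intersect trivially.

For an open set $X$ and $E>0$ we put
\[
N_E(a,X):=\text{the index of } u\mapsto a[u]+E\|u\|^2_{L^2(X)}
\text{ on } C^1_c(X).
\]
This number is non-decreasing in $X$ and non-increasing in $a$. By the min-max
principle and the core property, $N_E(h,\rz^3)$ is the rank of the spectral
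projection of $H$ for the interval $(-\infty,-E)$.

\begin{prop}\label{prop-1d}
Let $R>0$, $I:=(R,\infty)$ and
\[
b_\mu[g]:=\int_I\Big((g')^2+\frac{\mu-\frac14}{r^2}\,g^2\Big)\ud r,
\qquad g\in C_c^1(I).
\]
If $\mu\ge0$, then $b_\mu\ge0$. If $\mu<0$, then
$N_E(b_\mu,I)/|\ln E|\to\sqrt{|\mu|}/(2\pi)$ as $E\to0^+$.
\end{prop}

\begin{proof}
The substitution $r=Re^y$, $g(r)=\sqrt r\,G(y)$ gives, for $E\ge0$,
\[
b_\mu[g]+E\|g\|^2=\int_0^\infty\Big((G')^2+\big(\mu+ER^2e^{2y}\big)G^2\Big)\ud y,
\]
which proves the first claim. Let $\mu<0$. For $0<\beta\le|\mu|$ define $Y_\beta$
by $ER^2e^{2Y_\beta}=\beta$, so that $Y_\beta=\frac12|\ln E|+O(1)$ as $E\to0^+$. If
$G$ is supported in $(0,Y_\beta)$, the integral is at most
$\int\big((G')^2-(|\mu|-\beta)G^2\big)$. For every $G$ it is at least
$\int_0^{Y_{|\mu|}}\big((G')^2-|\mu|G^2\big)$. Counting Dirichlet and Neumann
eigenvalues of an interval, we obtain for small $E$
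\[
\frac{Y_\beta}{\pi}\sqrt{|\mu|-\beta}-1\le N_E(b_\mu,I)\le
\frac{Y_{|\mu|}}{\pi}\sqrt{|\mu|}+1 .
\]
Divide by $|\ln E|$, and let first $E$ and then $\beta$ tend to zero.
\end{proof}

Let $\varphi_0\in H^1(\rz)$ be a normalized ground state of $Q$. Since
$\varphi_0''=v\varphi_0\in L^1_{\mathrm{loc}}$, it is of class $C^1$. It is unique
up to sign: $|\varphi_0|$ is also a ground state, hence $C^1$, so a zero of
$\varphi_0$ would be a double zero; thus no ground state has a zero. By (ii) and
(iii) we can therefore fix $\gamma\in(0,v_\infty)$ such that
\begin{equation}\label{gap}
q[\varphi]\ge\gamma\|\varphi\|^2\quad\text{for all } \varphi\in\cD(q)
\text{ with } \varphi\perp\varphi_0 .
\end{equation}

In what follows $R$ is always so large that $1+\kappa^2\le\gamma R^2$ on $\tz$. On
$Z_R:=(R,\infty)\times\tz\times\rz$ and for $|\eta|\le\frac12$ we consider the model
form
\begin{gather*}
m_\eta[f]:=\int_{Z_R}\Big(f_r^2+\frac{1+\eta}{r^2}f_s^2+f_t^2+W_\eta f^2\Big)
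\ud r\,\ud s\,\ud t,\\
W_\eta:=v(t)+\frac1{r^2}\Big(\eta-\frac{1+\kappa(s)^2}{4}\Big).
\end{gather*}
The condition on $R$ ensures that
\begin{equation}\label{wlow}
W_\eta\ge v(t)-\gamma\quad\text{on } Z_R.
\end{equation}

\begin{prop}\label{prop-model}
The limit $k(\eta):=\lim_{E\to0^+}N_E(m_\eta,Z_R)/|\ln E|$ exists, is finite and
does not depend on $R$. Moreover, $k(\eta)\to k_S$ as $\eta\to0$.
\end{prop}

\begin{proof}
Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues and $\psi_1,\psi_2,\dots$ an
orthonormal eigenbasis of
\[
\cK_\eta:=-(1+\eta)\frac{\ud^2}{\ud s^2}-\frac{\kappa^2}{4}+\eta
=(1+\eta)\cK_S+\eta\Big(1+\frac{\kappa^2}{4}\Big)\quad\text{in } L^2(\tz),
\]
and let $p$ be the number of negative $\mu_j$. If $\varphi\in\cD(q)$ is normalized
and $F(r,s)=\sum_jg_j(r)\psi_j(s)$ belongs to $C_c^1(I\times\tz)$, then
$g_j\in C_c^1(I)$ and
\begin{equation}\label{sep}
m_\eta[F\varphi]+E\|F\varphi\|^2
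=\sum_j\Big(b_{\mu_j}[g_j]+\big(E+q[\varphi]\big)\|g_j\|^2\Big).
\end{equation}
We claim that
\begin{equation}\label{sandwich}
\sum_{j=1}^pN_{2E}(b_{\mu_j},I)\le N_E(m_\eta,Z_R)\le\sum_{j=1}^pN_E(b_{\mu_j},I).
\end{equation}

For the first inequality, choose a normalized $\varphi\in C_c^\infty(\rz)$ with
$q[\varphi]\le E$ and use \eqref{sep} with $g_j=0$ for $j>p$.

For the second one, write $f\in C_c^1(Z_R)$ as $f=F\varphi_0+f^\perp$ with
$F:=\int_\rz f\varphi_0\,\ud t$. As functions of $t$, all of $f^\perp$, $f^\perp_r$
and $f^\perp_s$ are orthogonal to $\varphi_0$, and $Q\varphi_0=0$. Hence
$m_\eta[f]=m_\eta[F\varphi_0]+m_\eta[f^\perp]$, and $m_\eta[f^\perp]\ge0$ by
\eqref{gap} and \eqref{wlow}. Using \eqref{sep} with $\varphi=\varphi_0$ and
dropping the non-negative terms with $j>p$, we find
\[
m_\eta[f]+E\|f\|^2\ge\sum_{j=1}^p\big(b_{\mu_j}[g_j]+E\|g_j\|^2\big),
\]
so \eqref{rule} applies.

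By \eqref{sandwich} and Proposition~\ref{prop-1d}, the limit exists and equals
$k(\eta)=\frac1{2\pi}\sum_{j\le p}\sqrt{-\mu_j}$. The second expression for
$\cK_\eta$ shows that $\mu_j=(1+\eta)\lambda_j(\cK_S)+O(\eta)$ uniformly in $j$.
Thus $p$ stays bounded and $k(\eta)\to k_S$ as $\eta\to0$.
\end{proof}

\section{Preparations near the conical surface}\label{sec-cone}

Set $\Phi(r,s,t):=r\Gamma(s)+tn(s)$. By the tubular neighborhood theorem for
$\Sigma$ in the sphere and by homogeneity, there is $\delta>0$ with
$\delta\|\kappa\|_\infty\le\frac12$ such that $\Phi$ is a $C^2$ diffeomorphism
\begin{equation}\label{tube}
\big\{(r,s,t):|t|<\delta r\big\}\longrightarrow
\big\{x\in\rz^3: d_S(x)<\delta(1+\delta^2)^{-1/2}|x|\big\}
\end{equation}
with $d_S\circ\Phi=|t|$ and $|\Phi|^2=r^2+t^2$. We use $(r,s,t)$ as coordinates on
its image. Since $\Gamma,\Gamma',n$ are orthonormal and $n'=\kappa\Gamma'$, the
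Euclidean metric reads
\[
\ud r^2+J^2\ud s^2+\ud t^2,\qquad J:=r+t\kappa(s)\in\big[\tfrac12r,\tfrac32r\big].
\]
For $R>1/\delta$ we put
\[
U_R:=\big\{(r,s,t): r>R\sqrt{1+t^2}\big\}\subset Z_R,\qquad \Omega_R:=\Phi(U_R).
\]
On $U_R$ one has $r>R$ and $|t|<r/R$, so the single parameter $R$ makes $\Omega_R$
both remote from the vertex and narrow.

\begin{prop}\label{prop-coord}
The map $u\mapsto f:=J^{1/2}\,u\circ\Phi$ is an $L^2$-isometric bijection from
$C^1_c(\Omega_R)$ onto $C_c^1(U_R)$. For each $\eta\in(0,\frac12]$ and all
sufficiently large $R$,
\[
m_{-\eta}[f]\le h[u]\le m_\eta[f]\quad\text{for all } u\in C_c^1(\Omega_R).
\]
\end{prop}

\begin{proof}
The first claim holds because $\ud x=J\,\ud r\,\ud s\,\ud t$ and $J\in C^1$. Let
$\nabla'$ and $\dive'$ act in the variables $(r,t)$, in which $J$ is affine with
$|\nabla'J|^2=1+\kappa^2$. Then
\[
J|\nabla'u|^2=\Big|\nabla'f-\frac{f\,\nabla'J}{2J}\Big|^2
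=|\nabla'f|^2-\frac{1+\kappa^2}{4J^2}f^2-\dive'\Big(\frac{f^2\,\nabla'J}{2J}\Big),
\]
and the divergence integrates to zero. Adding the $s$-derivative and the potential,
we get
\[
h[u]=\int_{U_R}\bigg(f_r^2+f_t^2+\big(v(t)+w\big)f^2
+\frac1{J^2}\Big[\Big(f_s-\frac{t\kappa'}{2J}f\Big)^2
-\frac{1+\kappa^2}{4}f^2\Big]\bigg)\ud r\,\ud s\,\ud t .
\]
As $R\to\infty$, we have $J/r\to1$, $t\kappa'/J\to0$ and, by \eqref{decay},
$r^2w\to0$, all uniformly on $U_R$. For large $R$ the integrand therefore differs
from that of $m_0[f]$ by at most $\eta r^{-2}(f_s^2+f^2)$.
\end{proof}

We now come to the main step. We write $a-\eta r^{-2}$ for the form
$u\mapsto a[u]-\eta\|r^{-1}u\|^2$.

\begin{prop}\label{prop-loc}
Let $0<\eta\le\frac14$ and $R>1/\delta$, and let $(a,X,U)$ be either
$(h,\rz^3,\Omega_R)$ or $(m_{2\eta},Z_R,U_R)$. Then there is a constant $C$ such that
\[
N_E(a,X)\le N_E(a-\eta r^{-2},U)+C\quad\text{for all } E>0 .
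\]
\end{prop}

\begin{proof}
In both cases $a[u]=\int_X(|\nabla u|^2+Wu^2)$ with $W$ bounded from below. In the
first case $W=V$. In the second case $W=W_{2\eta}$, and $|\nabla u|^2$ stands for
$u_r^2+(1+2\eta)r^{-2}u_s^2+u_t^2$. On $U$ we introduce
\[
\tau:=\frac{R\sqrt{1+t^2}}{r}\in(0,1),\qquad\text{so that}\quad
|\nabla\tau|^2=\tau_r^2+\tau_t^2\le\frac{1+R^2}{r^2}.
\]
Let $U':=\{\tau<\frac13\}\subset U$, and let $\rho:=r^{-2}$ on $U$ and $\rho:=0$ on
$X\setminus U$. The function $\rho$ is bounded and tends to zero at infinity.

\emph{The cut-off.} Define $\theta:X\to[0,\frac\pi2]$ by
\[
\theta:=\begin{cases}
0 & \text{on } U',\\
\frac\pi4\,(1+\cos3\pi\tau) & \text{where } \frac13\le\tau\le\frac23,\\
\frac\pi2 & \text{on the rest of } X.
\end{cases}
\]
The set $\{\tau\le\frac23\}$ is closed in $X$, and $\theta\in C^1(X)$. Since
\[
\Big(\frac{\ud\theta}{\ud\tau}\Big)^2=9\pi^2\,\theta\Big(\frac\pi2-\theta\Big)
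\le\frac{9\pi^4}{4}\sin\theta\cos\theta,
\]
there is $A>0$ with $|\nabla\theta|^2\le2A\rho\sin\theta\cos\theta$ on $X$.

For $u\in C_c^1(X)$ put $u_1:=u\cos\theta$ and $u_2:=u\sin\theta$. Then
$u_1\in C^1_c(U)$, while $u_2$ vanishes on $U'$, and
\[
u^2=u_1^2+u_2^2,\qquad
|\nabla u|^2=|\nabla u_1|^2+|\nabla u_2|^2-|\nabla\theta|^2u^2 .
\]
The error term is controlled by the \emph{product} of the two pieces, so it can be
split unevenly:
\[
|\nabla\theta|^2u^2\le2A\rho\,u_1u_2\le\eta\rho\,u_1^2+A^2\eta^{-1}\rho\,u_2^2 .
\]
With $\widetilde W:=W-A^2\eta^{-1}\rho$ this yields
\begin{equation}\label{ims}
a[u]+E\|u\|^2\ge\Big((a-\eta r^{-2})[u_1]+E\|u_1\|^2\Big)
+\int_X\big(|\nabla u_2|^2+\widetilde Wu_2^2\big).
\end{equation}

\emph{The outer piece.} Let $d:=d_S$ in the first case and $d:=|t|$ in the second.
For every $T$, all sufficiently remote points with $d\le T$ belong to $U'$. Indeed,
they have coordinates with $|t|\le T$ and $r$ large; in the first case this follows
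from \eqref{tube}. Thus $d\to\infty$ at infinity in $X\setminus U'$. By
\eqref{decay} and \eqref{wlow}, respectively, the lower limit of $\widetilde W$ at
infinity in $X\setminus U'$ is at least $v_\infty-\gamma>0$.

Hence $\widetilde W\ge0$ on $X\setminus(U'\cup B)$, where $B$ is a large ball in the
first case and a large box $(R,L)\times\tz\times(-L,L)$ in the second. Also
$\widetilde W\ge-M$ on $X$ for some $M$. As $u_2=0$ on $U'$, the last integral in
\eqref{ims} is at least
\[
\int_B\big(|\nabla u_2|^2-Mu_2^2\big).
\]
This form does not depend on $E$, and by Rellich's theorem it has a finite index $C$
on $H^1(B)$. The claim now follows from \eqref{rule}.
\end{proof}

\section{Proof of Theorem~\ref{main}: Lower and upper bounds}\label{sec-bounds}

Fix $\eta\in(0,\frac14]$ and then $R$ as in Proposition~\ref{prop-coord}. Note that
\[
m_{2\eta}-\eta r^{-2}\ge m_\eta,\qquad m_{-\eta}-\eta r^{-2}\ge m_{-2\eta},
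\]
and that the map $u\mapsto f$ preserves $\|r^{-1}u\|$. In each of the next two lines
we apply, in this order, Proposition~\ref{prop-loc}, Proposition~\ref{prop-coord}
and monotonicity in the domain. With $C$ independent of $E$,
\begin{gather*}
N_E(m_{2\eta},Z_R)-C\le N_E(m_\eta,U_R)\le N_E(h,\Omega_R)\le N_E(h,\rz^3),\\
N_E(h,\rz^3)-C\le N_E(h-\eta r^{-2},\Omega_R)\le N_E(m_{-2\eta},U_R)
\le N_E(m_{-2\eta},Z_R).
\end{gather*}
Proposition~\ref{prop-model} then gives
\[
k(2\eta)\le\liminf_{E\to0^+}\frac{N_E(h,\rz^3)}{|\ln E|}
\le\limsup_{E\to0^+}\frac{N_E(h,\rz^3)}{|\ln E|}\le k(-2\eta),
\]
and letting $\eta\to0$ we obtain $N_E(h,\rz^3)/|\ln E|\to k_S$.

In particular, $N_E(h,\rz^3)$ is finite for all small $E>0$, so
$\sigma_{\mathrm{ess}}(H)\subset[0,\infty)$. Since
\[
N_E(h,\rz^3)\le\cN_{-E}(H)\le N_{E/2}(h,\rz^3),
\]
the asymptotics of Theorem~\ref{main} follows. As $k_S>0$, there are infinitely many
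discrete eigenvalues.

\section{On the essential spectrum}\label{sec-ess}

It remains to show that $\xi^2\in\sigma(H)$ for every $\xi\in\rz$. Choose a smooth
function $\chi(r,t)$ with compact support in $\{|t|<\delta r\}$ and equal to $1$
near $(1,0)$. For large $L$ define, in the coordinates \eqref{tube},
\[
u_L:=e^{\mathrm{i}\xi r}\varphi_0(t)\,\chi(r/L,t/L),
\]
and extend it by zero to $\rz^3$. This function belongs to
$C_c^1(\rz^3)\subset\cD(h)$, has integrable second derivatives, and does not depend
on $s$. Therefore
\[
\Delta u_L=\big(\partial_r^2+\partial_t^2\big)u_L
+J^{-1}\big(\partial_r+\kappa\,\partial_t\big)u_L .
\]
On the support of $u_L$, both $r$ and $J$ are comparable to $L$, and $w=O(L^{-2})$.
Because $\varphi_0''=v\varphi_0$, every term that survives in
$F_L:=(-\Delta+V-\xi^2)u_L$ contains $w$, $J^{-1}$ or a derivative of the cut-off.
Hence
\[
|F_L|\le CL^{-1}\big(|\varphi_0(t)|+|\varphi_0'(t)|\big)
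\]
with $C$ independent of $L$. Integrating against $J\,\ud r\,\ud s\,\ud t$ and using
$\varphi_0\in H^1(\rz)$, we find $\|F_L\|=O(1)$, whereas $\|u_L\|\ge cL$ for some
$c>0$ and all large $L$.

The identity $h[u_L,g]=\langle F_L+\xi^2u_L,g\rangle$ holds for $g$ in the core
$C_c^\infty(\rz^3)$, so $u_L\in\cD(H)$ and
\[
\frac{\|(H-\xi^2)u_L\|}{\|u_L\|}=\frac{\|F_L\|}{\|u_L\|}\longrightarrow0
\quad\text{as } L\to\infty .
\]
Thus $[0,\infty)\subset\sigma(H)$. No point of this half-line is isolated in the
spectrum, so together with Section~\ref{sec-bounds} we get
$\sigma_{\mathrm{ess}}(H)=[0,\infty)$. This completes the proof of
Theorem~\ref{main}. \qed

\end{document}
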